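# Low-frequency estimation of Lévy-driven moving averages without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main result of Belomestny, Panov and Woerner on estimating the Lévy density of a moving average. Their argument uses a mixing-type theorem, a Bernstein inequality for strongly mixing sequences, and discretisation. Ours uses a covariance identity, proved here in a few lines, and Hölder's inequality. Two of their three hypotheses on the kernel turn out to be unnecessary.

## 1. Known results and what is new

Let $L$ be a two-sided Lévy process with characteristic exponent $\psi$, Gaussian variance $\sigma^2$ and Lévy measure $\nu$, where $\int x^2\nu(dx)<\infty$. Let $\mathcal K\in L^1\cap L^2$ be nonnegative and nonzero. The process
$$Z_t=\int_{\mathbb R}\mathcal K(t-s)\,dL_s$$
is observed at times $\Delta,\dots,n\Delta$. Its marginal characteristic function is $\Phi=e^\Psi$, where $\Psi(u)=\int\psi(u\mathcal K(s))\,ds$. Put
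$$\tau=\sigma^2\int\mathcal K^2,\qquad \Phi_n(u)=\frac1n\sum_{k=1}^ne^{iuZ_{k\Delta}},\qquad D_j=\frac{\Phi_n^{(j)}-\Phi^{(j)}}{\Phi}.$$
Write $|f|_U=\sup_{|u|\le U}|f(u)|$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

The main result of Belomestny, Panov and Woerner [1] has two parts. (Statements and numbering refer to the arXiv version.) Their Theorem 1 is a deterministic error bound for an estimator of $\nu$, valid outside the event
$$\mathcal A_K=\Big\{\max_{j=0,1,2}|D_j|_{U_n}\ge K\varepsilon_n\Big\},\qquad U_n\to\infty.$$
Their Theorem 2, which contains the difficulty, states that
$$\mathbb P(\mathcal A_K)\le\frac{C_2}{\sqrt K}\,\frac{\sqrt{U_n}\;n^{1/4-C_3K^2}}{\log^{1/4}n}\qquad\text{for}\quad \varepsilon_n=\sqrt{\frac{\log n}{n}}\;e^{C_1\tau U_n^2}.\tag{1}$$
It assumes an exponential moment for $\nu$, which is supported on $\mathbb R_+$ there, and three conditions on the kernel:

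- (a) $\sum_{j\in\mathbb Z}|\mathcal F\mathcal K(2\pi j/\Delta)|\le K^*$, where $\mathcal Ff(y)=\int e^{ixy}f(x)\,dx$;
- (b) $(\mathcal K\star\mathcal K)(j\Delta)$ decays exponentially;
- (c) the spectrum of the matrix $((\mathcal K\star\mathcal K)((j-k)\Delta))_{j,k}$ lies between two positive constants.

The proof in [1] also takes $n$ large, $\sigma>0$ and $C_1>1/2$. The last two are implicit in its first step, $|1/\Phi|_{U_n}\le e^{C_1\tau U_n^2}$. (There $C_1=A/2$, where $A$ is an upper bound that may be enlarged freely.) We state these conditions explicitly. The appendix shows that (1) is false in general without them.

We assume only:

- **(H1)** $\sum_{j\in\mathbb Z}\mathcal K(j\Delta-s)\le B$ for almost every $s$, for some $B<\infty$;
- **(H2)** $\int_{|x|>1}e^{R|x|}\nu(dx)<\infty$ for some $R>0$.

Condition (a) implies (H1) with $B=K^*/\Delta$, because the periodic function in (H1) has Fourier coefficients $\Delta^{-1}\mathcal F\mathcal K(2\pi j/\Delta)$.

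**Theorem A.** *Assume (H1) and (H2). There is $C_0$ such that, for all $n\ge1$, $U\ge1$ and $0<p\le n^{1/24}$,*
$$\mathbb P\Big(\max_{j=0,1,2}|\Phi_n^{(j)}-\Phi^{(j)}|_U\ge C_0U^2\sqrt{p/n}\Big)\le e^{1-p}.\tag{2}$$
*Suppose also that $\sigma>0$, $C_1>1/2$ and $U_n\to\infty$, and take $\varepsilon_n$ as in (1). Then there is $n_0$, independent of $K$, such that*
$$\mathbb P(\mathcal A_K)\le e\,n^{-K^2}\qquad\text{whenever } n\ge n_0\text{ and }K^2\log n\le n^{1/24}.\tag{3}$$

In this range $K^{-1/2}(n/\log n)^{1/4}\ge1$. So (3) gives (1), for every $K>0$ and all large $n$, with the absolute constants $C_2=e$ and $C_3=1$. Conditions (b) and (c) are not needed. For example, the kernels $(1+|x|)^{-a}$ with $a>1$ are now covered.

Section 2 contains the whole proof of Theorem A. Section 3 proves the deterministic part, following the decomposition of [1] and correcting two slips in its statement, and then derives the rate of convergence.

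**Earlier proofs.** The proof in [1] first derives a covariance bound between blocks of observations, using complex shifts and a multivariate Parseval identity. It then invokes the Bernstein inequality of Merlevède, Peligrad and Rio [2] and optimises over a grid of frequencies. It is written out only for $j=0$, where the summands are bounded. According to its abstract, the journal version also works through exponential mixing, and the sequel [3] appeals to the same technique. I know of no simpler proof in the literature.

The proof below treats all three values of $j$ together. It needs no mixing, blocking, truncation or grid, and it quotes no concentration inequality.

**Credit.** Lemma 1 is the identity of Houdré, Pérez-Abreu and Surgailis [4], with their Fourier proof. Houdré [5] used it for concentration of Lipschitz functions. Obtaining moments by pairing $S$ with $S^{p-1}$ is a familiar device; see [6, 7]. Inequalities resembling Lemma 2 have been derived on Poisson space from Beckner-type inequalities [8, 9]. What is new is this direct route to (1) and the weaker hypotheses. Two observations keep the argument short. All functions involved are exponential polynomials, so no approximation is needed. Applying one moment inequality twice then handles the unbounded summands without a logarithmic loss.

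## 2. Proof of Theorem A

Constants $C$ do not depend on $n,p,u,U$ or on the test function $f$.

Replacing $\mathcal K(s)$ by $\mathcal K(\Delta s)/B$ and $L_s$ by $BL_{\Delta s}$ leaves the observations and $\tau$ unchanged. So assume $\Delta=B=1$. Put
$$X=(Z_1,\dots,Z_n),\qquad k_j(s)=\mathcal K(j-s),\qquad k=(k_1,\dots,k_n).$$
By (H1) and its integral over one period,
$$\sum_jk_j(s)\le1\quad\text{a.e.},\qquad \int k_j(s)\,ds\le1.\tag{4}$$

Let $m(dx)=\sigma^2\delta_0(dx)+x^2\nu(dx)$. We may assume $m\neq0$, since otherwise $X$ is deterministic. By (H2), $\int e^{r|x|}m(dx)<\infty$ for some $r>0$. The Lévy–Khintchine formula also computes real exponential moments whenever its integral converges [10, Theorem 25.17]. With (4), it gives
$$\log\mathbb Ee^{\pm rZ_0}\le r|\mathbb EL_1|+r^2\int e^{r|x|}m(dx)<\infty.$$
We shall use that any variable $\xi$ with an exponential moment satisfies $\|1+|\xi|\|_p\le Cp$ for $p\ge1$.

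### Step 1. A covariance identity

We have $\mathbb Ee^{i\langle a,X\rangle}=e^{\Theta(a)}$, where $\Theta(a)=\int\psi(\langle a,k(s)\rangle)\,ds$. For $t\in[0,1]$, take independent vectors $N,N',N''$ with characteristic exponents $t\Theta$, $(1-t)\Theta$, $(1-t)\Theta$. Both $X^t=N+N'$ and $Y^t=N+N''$ have the law of $X$. Define
$$\nabla_{s,x}F(y)=\frac{F(y+xk(s))-F(y)}{x},$$
extended by continuity to $x=0$.

An *exponential polynomial* is a finite linear combination of functions $y^\beta e^{i\langle a,y\rangle}$, with $a\in\mathbb R^n$ and $\beta$ a multi-index. These functions form an algebra.

**Lemma 1.** *For exponential polynomials $F$ and $G$,*
$$\mathbb E[F(X)G(X)]-\mathbb EF(X)\,\mathbb EG(X)=\int_0^1\mathbb E\iint\nabla_{s,x}F(X^t)\,\nabla_{s,x}G(Y^t)\,ds\,m(dx)\,dt.$$

*Proof.* For $F=e^{i\langle a,\cdot\rangle}$ and $G=e^{i\langle b,\cdot\rangle}$,
$$\mathbb E[F(X^t)G(Y^t)]=\exp\big(t\Theta(a+b)+(1-t)(\Theta(a)+\Theta(b))\big).$$
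The left side of the lemma is the increment of this function of $t$ over $[0,1]$. The right side is the integral of its derivative, because
$$\psi(v+v')-\psi(v)-\psi(v')=\int\frac{e^{ixv}-1}{x}\cdot\frac{e^{ixv'}-1}{x}\,m(dx).$$
Now differentiate in $a$ and $b$ and use bilinearity. Differentiation under the integrals is allowed: locally uniformly in $a$,
$$\big|\partial_a^\beta\nabla_{s,x}e^{i\langle a,\cdot\rangle}(y)\big|=O\big(|k(s)|(1+|x|+|y|)^{|\beta|}\big),$$
while $|k|\in L^2$, and $X$ and $m$ have all moments. ∎

### Step 2. A moment inequality

Fix $d\ge1$ and let $w(y)=(1+|y|)^d$. Let $f$ be a real exponential polynomial on $\mathbb R$ with $|f'|\le w$. Put
$$S(y)=\sum_{j=1}^n\big(f(y_j)-\mathbb Ef(Z_0)\big),\qquad W(y)=\sum_{j=1}^nw(y_j)^2.$$
Inside norms, functions on $\mathbb R^n$ are evaluated at $X$.

**Lemma 2.** *For even $p\ge6$, with $C$ depending on $d$,*
$$\|S\|_p\le C\sqrt{p\,\|W\|_{p/2}}+Cp^{2d+2}n^{1/6}.$$

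*Proof.* Let $H_s(y)=\sum_jk_j(s)w(y_j)$ and $M(y)=\max_jw(y_j)$. By (4) and Cauchy–Schwarz,
$$H_s\le M,\qquad\int H_s^2\,ds\le W.$$
Since $w(a+b)\le w(a)w(b)$, the mean value theorem gives in turn
$$|\nabla_{s,x}S|\le w(x)H_s,\qquad |\nabla_{s,x}(S^{p-1})|\le p\,w(x)H_s\,\big(|S|+|x|w(x)M\big)^{p-2}.$$

Let $\xi$ be an independent variable with law proportional to $w(x)^2m(dx)$. It has an exponential moment. Apply Lemma 1 to $S$ and $S^{p-1}$, noting that $\mathbb ES(X)=0$. Use Cauchy–Schwarz in $s$, and then Hölder with exponents $p,\,p,\,p/(p-2)$:
$$\begin{aligned}\|S\|_p^p&\le Cp\,\sup_t\mathbb E\Big[W(X^t)^{1/2}\,W(Y^t)^{1/2}\big(|S(Y^t)|+|\xi|w(\xi)M(Y^t)\big)^{p-2}\Big]\\&\le Cp\,\|W\|_{p/2}\,\big(\|S\|_p+\eta\big)^{p-2}.\end{aligned}$$
Here, because $M(y)^p\le\sum_jw(y_j)^p$,
$$\eta:=\|\xi w(\xi)\|_p\,\|M\|_p\le Cp^{d+1}\,n^{1/p}\|w(Z_0)\|_p\le Cp^{2d+1}n^{1/6}.$$
If $\|S\|_p\le p\eta$, we are done. Otherwise $(\|S\|_p+\eta)^{p-2}\le e\|S\|_p^{p-2}$, and so $\|S\|_p^2\le Cp\|W\|_{p/2}$. ∎

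### Step 3. Apply it twice

Let $p$ be even with $6\le p\le6n^{1/24}$. First take $d=5$ and $f(y)=y^6/6$. The triangle inequality gives $\|W\|_{p/2}\le Cnp^{10}$, so Lemma 2 yields
$$\Big\|\sum_{j=1}^nZ_j^6\Big\|_p\le Cn+Cp^{12}\sqrt n\le Cn.$$
Now take $d=3$. The last bound shows that $\|W\|_{p/2}\le Cn$. Hence, for every real exponential polynomial $f$ with $|f'(y)|\le(1+|y|)^3$,
$$\|S\|_p\le C\sqrt{pn}+Cp^8n^{1/6}\le C\sqrt{pn}.\tag{5}$$
Rounding $p$ up to the least even integer that is at least $\max(p,6)$ extends (5) to all real $p\in[1,n^{1/24}]$.

### Step 4. Conclusion

Let $g_j=\Phi_n^{(j)}-\Phi^{(j)}$. For $0\le j\le3$, apply (5) to the real and imaginary parts of $(iy)^je^{iuy}/(1+|u|)$. This gives
$$\|g_j(u)\|_p\le C(1+|u|)\sqrt{p/n}.$$
Since $|g_j|_U\le|g_j(0)|+\int_{-U}^U|g_{j+1}(u)|\,du$, Minkowski's inequality yields
$$\Big\|\max_{j\le2}|g_j|_U\Big\|_p\le CU^2\sqrt{p/n}.$$
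Markov's inequality proves (2) with $C_0=eC$. For $p<1$, (2) is trivial.

Finally, by dominated convergence,
$$-\log|\Phi(u)|=\frac{\tau u^2}2+\iint\big(1-\cos(ux\mathcal K(s))\big)\,\nu(dx)\,ds=\Big(\frac\tau2+o(1)\Big)u^2\tag{6}$$
as $|u|\to\infty$. If $\sigma>0$ and $C_1>1/2$, it follows that $C_0U_n^2\,|1/\Phi|_{U_n}\le e^{C_1\tau U_n^2}$ for all large $n$. Then (2) with $p=K^2\log n$ gives (3). ∎

## 3. The estimator

Now let $\nu$ have a density supported on $\mathbb R_+$. Write $\bar\nu(x)=x^2\nu(x)$ and $\mathcal Mf(z)=\int_0^\infty f(x)x^{z-1}dx$. Assumption (AN) of [1] is that, for some $A,\gamma>0$ and $\alpha,c\in(0,1)$, each of
$$\int(1+|y|)^\alpha|\mathcal F\bar\nu(y)|\,dy,\qquad\int e^{\gamma|v|}|\mathcal M\bar\nu(c+iv)|\,dv,\qquad\int_0^\infty(x\vee x^2)\nu(x)\,dx$$
is at most $A$. We use the continuous version of $\bar\nu$. With $z=c+iv$ and cut-offs $U,V>0$, the estimator of [1] is
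$$\bar\nu_n(x)=\frac1{2\pi}\int_{-V}^V\frac{x^{-z}}{Q(1-z)}\int_0^U\big[(\log\Phi_n)''(u)+\tau\big]u^{-z}\,du\,dv,$$
where $Q(z)=-\Gamma(z)e^{i\pi z/2}\int\mathcal K^{2-z}$.

**Theorem B** (Theorem 1 of [1], corrected). *Assume (AN). Put $a=|\Psi'|_U$ and $b=|\Psi''|_U$, and let $\delta(1+a)\le1/2$. On the event $\max_{j\le2}|D_j|_U<\delta$,*
$$\sup_{x>0}x^c|\bar\nu_n(x)-\bar\nu(x)|\le\frac{\Omega}{2\pi}\int_{-V}^V\frac{dv}{|Q(1-c-iv)|}+\frac A{2\pi}e^{-\gamma V},\tag{7}$$
*where*
$$\Omega=\frac{2\delta U^{1-c}}{1-c}(2+b+a^2+3a)+\min\left\{\Big(A+\frac{2^\alpha A}{1-c}\Big)\int\frac{\mathcal K^{1+c}}{(1+U\mathcal K)^{\alpha}},\ \frac{A}{U^{c+\alpha}}\int\mathcal K^{1-\alpha}\right\}.$$

With $U=U_n$ and $\delta=K\varepsilon_n$, this event is the complement of $\mathcal A_K$. The statement in [1] omits the factor $1/(1-c)$ in the first term, and has $\Psi_\sigma=\Psi+\tau u^2/2$ in place of $\Psi$. Both corrections are necessary (see the appendix). The second entry of the minimum is an addition.

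*Proof.* We have $\Psi_\sigma''(u)=-\int\mathcal K(s)^2\,\mathcal F\bar\nu(u\mathcal K(s))\,ds$. Also, for $\epsilon>0$,
$$\int_0^\infty e^{-\epsilon y}\mathcal F\bar\nu(y)y^{-z}dy=\Gamma(1-z)\int_0^\infty(\epsilon-ix)^{z-1}\bar\nu(x)\,dx.$$
Let $\epsilon\downarrow0$, using (AN) for domination. Fubini and the substitution $y=u\mathcal K(s)$ then give
$$\int_0^\infty\Psi_\sigma''(u)u^{-z}du=Q(1-z)\,\mathcal M\bar\nu(z).$$
In the Mellin inversion formula for $x^c\bar\nu(x)$, the range $|v|>V$ contributes at most $Ae^{-\gamma V}/(2\pi)$. So it suffices to prove
$$\int_0^U|(\log\Phi_n)''-\Psi''|\,u^{-c}du+\int_U^\infty|\Psi_\sigma''|\,u^{-c}du\le\Omega.\tag{8}$$

Let $h=\Phi_n/\Phi=1+D_0$. On $[0,U]$ we have $|h|\ge1/2$, and
$$h'=D_1-\Psi'D_0,\qquad h''=D_2-2\Psi'D_1+\big((\Psi')^2-\Psi''\big)D_0.$$
Thus $|h'/h|\le2\delta(1+a)\le1$, and
$$|(\log h)''|\le|h''/h|+|h'/h|\le2\delta\big((1+a)^2+b+1+a\big).$$
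This bounds the first integral in (8) by the first term of $\Omega$.

The second integral is at most $\int\mathcal K^{1+c}\,T(U\mathcal K)$, where $T(t)=\int_t^\infty|\mathcal F\bar\nu(y)|y^{-c}dy$. By (AN), $T(t)\le At^{-c-\alpha}$. Splitting at $y=1$ and using $|\mathcal F\bar\nu|\le A$ also gives
$$(1+t)^\alpha T(t)\le\int_0^\infty(1+y)^\alpha|\mathcal F\bar\nu(y)|y^{-c}dy\le\frac{2^\alpha A}{1-c}+A.$$
These are the two entries of the minimum. ∎

Corollary 1 of [1] claims the rate $(\log n)^{-\alpha/2}$ for $\mathcal K(x)=|x|^re^{-\rho|x|}$. For these kernels,
$$\int\mathcal K^\zeta=2\,\Gamma(r\zeta+1)(\rho\zeta)^{-r\zeta-1}\qquad(\operatorname{Re}\zeta>0).$$
By Stirling's formula, $1/|Q(1-c-iv)|\le C(1+v)^2$ for $v\ge0$. As $v\to-\infty$, however, it grows like $e^{\pi|v|}$ times a power of $|v|$. The polynomial bound used in [1] therefore holds only on one half-line. We prove the rate for the estimator $\tilde\nu_n$ obtained from $\bar\nu_n$ by replacing $\int_{-V}^V$ with $2\operatorname{Re}\int_0^V$. We do not claim it for $\bar\nu_n$.

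**Corollary C.** *Assume (AN) and (H2), and let $\mathcal K(x)=|x|^re^{-\rho|x|}$ with $r\ge0$ and $\rho>0$. Take $U=\theta\sqrt{\log n}$ and $V=\varkappa\log U$, where $\theta>0$, $\tau\theta^2<1$ and $\varkappa\ge\alpha/\gamma$. For large $n$, with probability at least $1-e^{1-\log^2n}$,*
$$\sup_{x>0}x^c|\tilde\nu_n(x)-\bar\nu(x)|\le C(\log n)^{-\alpha/2}.$$

*Proof.* Since $\bar\nu$ is real, the proof of (7) applies to $\tilde\nu_n$ with $2\int_0^V$ in place of $\int_{-V}^V$. The kernel satisfies (H1). By (6), and (2) with $p=\log^2n$, we may take $\delta=n^{-(1-\tau\theta^2)/2+o(1)}$ with the stated probability. Since $b=O(1)$ and $a=O(U)$, we get $\Omega=O(U^{-c-\alpha})$. The error is therefore $O(V^3U^{-c-\alpha}+U^{-\gamma\varkappa})=O(U^{-\alpha})$. ∎

## Appendix. The changes to the printed statements are necessary

Nothing here is used in the proofs above. Take $\Delta=1$ and $\mathcal K=1_{[-1/2,1/2]}$. Conditions (a)–(c) hold, and the observations are independent copies of $L_1$.

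**1. Bound (1) needs $\sigma>0$ and $C_1>1/2$.** Let $\nu(x)=\epsilon x^{-3/2}e^{-x}$. For $\alpha<1/2$, $\gamma<\pi/2$ and any given $A$, it satisfies (AN) when $\epsilon$ is small. Take $U_n=n$. If $\sigma=0$ or $C_1\le1/2$, the first equality in (6) gives $\varepsilon_n|\Phi(n)|\le e^{-c'\sqrt n}$ for some $c'>0$. By Lindeberg's theorem, $\sqrt n\operatorname{Re}(\Phi_n(n)-\Phi(n))$ converges in law to $N(0,1/2)$. Hence $\mathbb P(\mathcal A_K)\to1$ for every $K$. The right side of (1), however, tends to $0$ when $K$ is large.

**2. Bound (1) needs $n$ large in terms of $K$.** Let $L$ be Brownian motion and fix $n$. Then $D_2(0)$ is a multiple of a centred chi-square variable. Its tail is exponential in $K$, whereas (1) is Gaussian in $K$.

**3. Both corrections in Theorem B are needed.** Let $L$ be Brownian motion with variance $\tau$. Then $\Psi_\sigma=0$, and (AN) holds for every $A$ and $c$. Put $x=1$ in (7), and let $A\to0$ and then $V\to0$. This shows that the first term of $\Omega$ must dominate
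$$I=\Big|\int_0^U(\log h)''u^{-c}du\Big|.$$
Fix $\eta\in(0,1)$. For large $n$, with positive probability, $\Phi_n$ is as close as we wish in $C^2[-U,U]$ to $(1-\eta)\Phi+\eta$. For this limit, $h=1-\eta+\eta e^{\tau u^2/2}$ and $(\log h)''>0$. Thus $I\to\infty$ as $c\uparrow1$, however small $\eta$ is. So the factor $1/(1-c)$ cannot be dropped.

Next fix $c$ and $\delta\le1/2$, take $U$ large, and choose $\eta$ so that $h(U)=1+\delta/2$. For $j=1,2$, the functions $D_j=-\eta\Phi^{(j)}/\Phi$ tend to zero uniformly on $[-U,U]$ as $U\to\infty$. So $\max_j|D_j|_U<\delta$, while
$$I\ge U^{-c}h'(U)/h(U)\ge\tfrac25\tau\delta U^{1-c}.$$
With $\Psi_\sigma$ in place of $\Psi$, the first term of $\Omega$ would be $4\delta U^{1-c}/(1-c)$. This is smaller than $I$ once $\tau>10/(1-c)$.
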